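\documentclass[11pt]{amsart}

\usepackage{amssymb}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}
\newcommand{\Ai}{\operatorname{Ai}}
\newcommand{\KA}{K_{\mathrm{Ai}}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ep}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\tr}{\mathsf{T}}

\begin{document}

\title{A short proof of the two time formula in Brownian directed percolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Johansson found the scaling limit of the joint law of two time-like separated last-passage times in Brownian
directed percolation, as a series of determinants. We give a short proof of his theorem. An induction in an
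exterior algebra leads from Warren's transition density to a single determinant for the joint density.
The series is the limit of its expansion in principal minors, and the only asymptotic analysis needed is an
estimate for Hermite polynomials.
\end{abstract}

\maketitle

\section{Introduction and results}\label{sect1}

Given independent standard Brownian motions $B_1,B_2,\dots$, the last-passage time of Brownian directed
percolation is
\[
H(\mu,n)=\sup_{0=\tau_0<\tau_1<\dots<\tau_n=\mu}\ \sum_{i=1}^n\big(B_i(\tau_i)-B_i(\tau_{i-1})\big).
\]
It has the law of the top eigenvalue of an $n\times n$ GUE matrix, \cite{Bar}, \cite{GTW}. Hence, by \cite{TW},
for fixed real $\nu$ and $\eta$,
\begin{equation}\label{onepoint}
\lim_{T\to\infty}\PP\Big[H\big(T-\nu T^{2/3},\lfloor T+\nu T^{2/3}\rfloor\big)\le 2T+(\eta-\nu^2)T^{1/3}\Big]
=F_2(\eta),
\end{equation}
where $F_2(\eta)=\det(I-\KA)_{L^2(\eta,\infty)}$ is the Tracy--Widom distribution function and
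$\KA(x,y)=\int_0^\infty\Ai(x+\sigma)\Ai(y+\sigma)\,d\sigma$.

The two time problem asks for the corresponding limit of the joint law of $H(\mu_1,n_1)$ and $H(\mu_2,n_2)$ when
$\mu_1<\mu_2$ and $n_1<n_2$. After a replica calculation by Dotsenko, \cite{Dots}, it was solved by Johansson,
\cite{J17}. His proof begins in geometric last-passage percolation, uses two symmetrization identities to reach a
contour integral of dimension $2n_2$, passes to the Brownian model, and expands the result into six sums, four of
which are negligible. In \cite{J19} he gave a simpler method for the geometric model. It expresses the limit as a
contour integral of a Fredholm determinant, and the link with the series of \cite{J17} is discussed only briefly.
That method was developed further in \cite{JR21}, \cite{JR22}. Other multi-time formulas come from TASEP,
\cite{BL}, \cite{Liu}; see \cite[Section 1.2]{LLY} for recent references.
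Our purpose is to give a short and complete proof of \cite[Theorem 1.1]{J17}, which reads as follows.

\begin{theorem}\label{main}
Fix $0<t_1<t_2$ and real numbers $\eta_1,\eta_2,\nu_1,\nu_2$. For $i=1,2$ let
\begin{equation}\label{scaling}
\mu_i=t_iM-\nu_i(t_iM)^{2/3},\quad n_i=\lfloor t_iM+\nu_i(t_iM)^{2/3}\rfloor,\quad
\xi_i=2t_iM+(\eta_i-\nu_i^2)(t_iM)^{1/3}.
\end{equation}
Then, with $F_{\mathrm{tt}}$ as in \eqref{Ftt},
\[
\lim_{M\to\infty}\PP[H(\mu_1,n_1)\le\xi_1,\,H(\mu_2,n_2)\le\xi_2]=F_{\mathrm{tt}}(\eta_1,\eta_2;\alpha,\nu_1,\nu_2).
\]
\end{theorem}

The limit is built from the following objects. Put $\Delta t=t_2-t_1$, $\alpha=(t_1/\Delta t)^{1/3}$,
\[
\Delta\nu=\nu_2\Big(\frac{t_2}{\Delta t}\Big)^{2/3}-\alpha^2\nu_1,\qquad
\Delta\eta=(\eta_2-\nu_2^2)\Big(\frac{t_2}{\Delta t}\Big)^{1/3}-\alpha(\eta_1-\nu_1^2)+(\Delta\nu)^2,
\]
and
\begin{align*}
\phi_2(x,y)&=\alpha e^{\alpha\Delta\nu(x-y)}\KA(\Delta\eta+\alpha x,\Delta\eta+\alpha y),&
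\phi_3(x,y)&=e^{\nu_1(x-y)}\KA(\eta_1-x,\eta_1-y),\\
\phi_1(x,y)&=-\int_0^\infty\phi_2(x,\tau)\phi_3(\tau,y)\,d\tau,&
\psi_1(x,y)&=\int_{-\infty}^0\phi_2(x,\tau)\phi_3(\tau,y)\,d\tau.
\end{align*}
Inserting $\phi_2$ and $\phi_3$ in the two integrals gives the expressions for $\phi_1$ and $\psi_1$ printed in
\cite{J17}. Let
\begin{equation}\label{phipsi}
\begin{aligned}
\phi(x,y)&=\phi_1(x,y)+1(y\ge0)\phi_2(x,y)-1(x<0)\phi_3(x,y),\\
\psi(x,y)&=-\psi_1(x,y)-1(y>0)\phi_2(x,y)+1(x\le0)\phi_3(x,y).
\end{aligned}
\end{equation}
For $\mathbf x\in(-\infty,0]^r$, $\mathbf x'\in(-\infty,0]^s$, $\mathbf y\in[0,\infty)^{r'}$ and
$\mathbf y'\in[0,\infty)^t$, form the vector $\mathbf z=(\mathbf x,\mathbf x',0,\mathbf y,\mathbf y')$ and the
determinant $\det(\kappa_a(z_a,z_b))_{a,b}$. Here $\kappa_a=\psi$ in the rows belonging to $\mathbf x$ and
$\mathbf y'$, and $\kappa_a=\phi$ in the rows belonging to $\mathbf x'$ and $\mathbf y$. The determinant is called
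$W^{(1)}_{r,s,r',t}$ if the row of the middle entry $0$ has $\kappa_a=\psi$, and $W^{(2)}_{r,s,r',t}$ if it has
$\kappa_a=\phi$. Integrating over the ranges just given, set
\begin{equation}\label{Psi}
\Psi(\eta_1,\eta_2)=\sum_{r,s,t\ge0}\frac1{(r!)^2s!\,t!}\int W^{(1)}_{r,s,r,t}
+\sum_{r\ge1,\ s,t\ge0}\frac1{r!\,(r-1)!\,s!\,t!}\int W^{(2)}_{r,s,r-1,t}.
\end{equation}
Finally,
\begin{equation}\label{Ftt}
F_{\mathrm{tt}}(\eta_1^*,\eta_2;\alpha,\nu_1,\nu_2)=F_2(\eta_2)-\int_{\eta_1^*}^\infty\Psi(\eta_1,\eta_2)\,d\eta_1.
\end{equation}
The convergence of \eqref{Psi} and \eqref{Ftt} is part of what we prove.

\begin{remark}
In \cite{J17} the summation signs are printed to the left of the $\eta_1$-integral. The proof there, at the end of
its Section 4, sums first and integrates afterwards, and \eqref{Ftt} records this meaning. Over bounded
$\eta_1$-intervals the two orders agree, by lemma \ref{lemlimit}. We make no claim about termwise integration up
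to infinity.
\end{remark}

\begin{remark}
Several ideas below are Johansson's. Starting from a determinantal transition law and changing basis to Hermite
polynomials go back to \cite{J17}, as do the contours of section \ref{sect6}. The idea of making the columns alike
by partial summation, and then counting particles with an auxiliary variable, is from \cite{J19}, whose last
section also outlines a variant with a second variable. The simplifications are these.
\begin{itemize}
\item[(i)] One induction, lemma \ref{lemint}, replaces the symmetrization identities of \cite{J17}, and also the
array of summations by parts and the Cauchy--Binet step of \cite{J19}. No discrete model is used.
\item[(ii)] The induction treats the particles below, at and above position $n_1$ separately. This makes the
density exactly one sum of minors, with the strict and weak inequalities of \eqref{phipsi} already in place.
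\item[(iii)] The matrix entries are computed on the real line. The fourfold contour integrals of both papers,
and their deformation and asymptotics, do not occur.
\end{itemize}
Apart from textbook facts we rely only on \eqref{onepoint} and on Warren's formula, proposition \ref{warren}.
\end{remark}

Section \ref{sect2} expresses the joint density through one determinant, using an integration identity whose
proof is in section \ref{sect5}. Section \ref{sect3} expands this determinant. The theorem is deduced in section
\ref{sect4} from an asymptotic lemma, which is established in section \ref{sect6}.

We write $n=n_1$, $N=n_2$, $\Delta n=N-n$, $\Delta\mu=\mu_2-\mu_1$ and $\Delta\xi=\xi_2-\xi_1$, and assume
$2\le n<N$ and $0<\mu_1<\mu_2$, as is the case for large $M$. We also put $E_r(x)=x^r/r!$ for $r\ge0$ and
$E_r=0$ for $r<0$.

\section{A formula for the joint density}\label{sect2}

Let $g_t$ be the centered Gaussian density of variance $t$, and let $\partial^{-1}$ mean integration from
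$-\infty$. Our starting point is \cite[Section 4, Proposition 8]{Warr}.

\begin{proposition}[Warren]\label{warren}
The process $X(t)=(H(t,1),\dots,H(t,N))$, $X(0)=0$, is Markov on the chamber $\{x_1\le\dots\le x_N\}$. Its transition
density from $x$ to $y$ in time $t$ is $\det\big(\partial^{j-i}g_t(y_j-x_i)\big)_{1\le i,j\le N}$.
\end{proposition}

Define $q_l$, $l\in\mathbb Z$, and the Hermite polynomials $p_k(s)=s^k/k!+\cdots$ by
\begin{equation}\label{pq}
q_l=(-1)^l\partial^l g_{\mu_1},\qquad \sum_{k\ge0}p_k(s)\zeta^k=e^{s\zeta-\mu_1\zeta^2/2}.
\end{equation}
Let $\tilde q_l$ and $\tilde p_k$ be the same with $\Delta\mu$ in place of $\mu_1$. For $1\le i,k\le N$ and
$0\le l\le N$ put
\begin{equation}\label{fh}
f_i^l(x)=-\int_{-\infty}^{\xi_1}p_{i-1}(s)q_l(s+x)\,ds,\qquad
h_k^l(x)=\int_{-\infty}^{\Delta\xi}\tilde p_{N-k}(s)\tilde q_{N-l}(s-x)\,ds,
\end{equation}
and regard $f^l$ and $h^l$ as column vectors. They grow at most polynomially, $f^l$ has Gaussian decay at
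$-\infty$, and $h^l$ has Gaussian decay at $+\infty$. Moreover,
\begin{equation}\label{ladder}
\partial f^{l-1}=-f^l,\qquad \partial h^l=h^{l-1},\qquad 1\le l\le N.
\end{equation}

\begin{lemma}\label{lemdens}
The law of $X(\mu_1)-(\xi_1,\dots,\xi_1)$, restricted to the event $H(\mu_2,N)\le\xi_2$, has the density
$\det\big(f_i^j(x_j)\big)_{i,j}\det\big(h_k^j(x_j)\big)_{k,j}$ on the chamber.
\end{lemma}

\begin{proof}
Integrating by parts, $\int_{-\infty}^{\xi}E_r(s-\xi)q_l(s+x)\,ds=-q_{l-r-1}(\xi+x)$ for $r\ge0$, and the same
holds for $\tilde q$. Unitriangular row operations replace $p_{i-1}(s)$ by $E_{i-1}(s-\xi_1)$ and
$\tilde p_{N-k}(s)$ by $E_{N-k}(s-\Delta\xi)$. Thus
\[
\det\big(f_i^j(x_j)\big)=\det\big(q_{j-i}(\xi_1+x_j)\big),\qquad
\det\big(h_k^j(x_j)\big)=\det\big(-\tilde q_{k-j-1}(\Delta\xi-x_j)\big).
\]
The signs $(-1)^{j-i}$ do not affect a determinant, so by proposition \ref{warren} the first expression is the
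density of $X(\mu_1)$ at $(\xi_1+x_j)_j$. Given this position, the event has probability
\[
\int_{y_1\le\dots\le y_N\le\xi_2}\det\big(\tilde q_{k-j}(y_k-\xi_1-x_j)\big)_{k,j}\,dy.
\]
Integrate in the order $y_N,\dots,y_1$. The integral of row $k$ over $y_{k-1}\le y_k\le\xi_2$ is
$(-\tilde q_{k-j-1}(\Delta\xi-x_j))_j$ plus a copy of row $k-1$, which can be dropped. For $k=1$ the lower limit is
$-\infty$ and contributes nothing. We arrive at the second expression.
\end{proof}

We have to integrate this density with $x_n$ held fixed. For this we use the classical encoding of determinants in
the exterior algebra with generators $e_1,\dots,e_N,e_1',\dots,e_N'$. To an $N\times N$ matrix $A$ attach the element
$[A]=\sum_{k,i}A(k,i)e_ke_i'$. These elements have degree two, so they commute. With
$\mathbf e=e_1e_1'\cdots e_Ne_N'$, and for column vectors $a_j,b_j$, we have
\begin{gather}
[A]^N=N!\,\det A\cdot\mathbf e,\qquad
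\prod_{j=1}^N[a_jb_j^\tr]=\det(a_1,\dots,a_N)\det(b_1,\dots,b_N)\,\mathbf e,\label{ext1}\\
[a_1b_1^\tr][a_2b_2^\tr]=0\quad\text{if $a_1=a_2$ or $b_1=b_2$}.\label{ext2}
\end{gather}
Introduce the matrices
\[
\omega_l(x)=h^l(x)f^l(x)^\tr,\qquad L_l^-(a)=\int_{-\infty}^a\omega_l(x)\,dx,\qquad
L_l^+(a)=\int_a^\infty\omega_l(x)\,dx.
\]
The entries of $\omega_l$ have Gaussian decay in both directions. By \eqref{ext1}, the density in lemma
\ref{lemdens} is the coefficient of $\mathbf e$ in $[\omega_1(x_1)]\cdots[\omega_N(x_N)]$.

\begin{lemma}\label{lemint}
For $1\le l\le N$ and $a\in\R$,
\[
\int\limits_{x_1\le\dots\le x_l\le a}\ \prod_{j=1}^l[\omega_j(x_j)]\,dx_j=\frac{[L_l^-(a)]^l}{l!},\qquad
\int\limits_{a\le x_l\le\dots\le x_N}\ \prod_{j=l}^N[\omega_j(x_j)]\,dx_j=\frac{[L_l^+(a)]^{N-l+1}}{(N-l+1)!}.
\]
\end{lemma}

We prove this in section \ref{sect5}. From now on $\omega_l$ and $L_l^\pm$, written without an argument, are
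evaluated at $0$.

\begin{proposition}\label{propdens}
The probability $\PP[H(\mu_1,n)\le\xi_1,H(\mu_2,N)\le\xi_2]$ is continuously differentiable in $\xi_1$. Its
derivative $\rho$ is the coefficient of $u^{n-1}v$ in
\begin{equation}\label{onedet}
\det\big(uL_{n-1}^-+v\,\omega_n+L_{n+1}^+\big).
\end{equation}
\end{proposition}

\begin{proof}
By lemmas \ref{lemdens} and \ref{lemint}, on the event $H(\mu_2,N)\le\xi_2$ the variable $H(\mu_1,n)-\xi_1$ has a
continuous density, whose value at $a$ is the coefficient of $\mathbf e$ in
\begin{equation}\label{three}
\frac{[L_{n-1}^-(a)]^{n-1}}{(n-1)!}\,[\omega_n(a)]\,\frac{[L_{n+1}^+(a)]^{N-n}}{(N-n)!}.
\end{equation}
At $a=0$ this product is the coefficient of $u^{n-1}v$ in $[uL_{n-1}^-+v\omega_n+L_{n+1}^+]^N/N!$, by the
multinomial theorem. Now apply \eqref{ext1}.
\end{proof}

\section{Expansion}\label{sect3}

We next separate the matrix in \eqref{onedet} into Kronecker deltas and terms that will be small. The small terms
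are made of the tails that were left out in \eqref{fh},
\[
\bar f_i^l(x)=\int_{\xi_1}^\infty p_{i-1}(s)q_l(s+x)\,ds,\qquad
\bar h_k^l(x)=\int_{\Delta\xi}^\infty\tilde p_{N-k}(s)\tilde q_{N-l}(s-x)\,ds.
\]
These also satisfy \eqref{ladder} and grow at most polynomially, but now $\bar f^l$ has Gaussian decay at
$+\infty$ and $\bar h^l$ at $-\infty$. For $k,l\ge0$ we have $\int_\R p_k(s)q_l(s+x)\,ds=E_{k-l}(-x)$, because both
sides have the generating function $\zeta^le^{-x\zeta}$ in $k$. Therefore
\begin{equation}\label{split}
f_i^l(x)=\bar f_i^l(x)-E_{i-1-l}(-x),\qquad h_k^l(x)=E_{l-k}(x)-\bar h_k^l(x).
\end{equation}

\begin{lemma}\label{lemL}
For $1\le i,k,l\le N$,
\begin{align*}
L_l^-(k,i)&=1(k\le l)\big(\delta_{ki}-\bar f_i^{k-1}(0)\big)+1(i>l)\,\bar h_k^i(0)
-\int_{-\infty}^0\bar h_k^l\bar f_i^l\,dx,\\
L_l^+(k,i)&=1(i>l)\big(\delta_{ki}-\bar h_k^i(0)\big)+1(k\le l)\,\bar f_i^{k-1}(0)
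-\int_0^\infty\bar h_k^l\bar f_i^l\,dx.
\end{align*}
\end{lemma}

\begin{proof}
By \eqref{split},
\[
h_k^lf_i^l+\bar h_k^l\bar f_i^l=E_{l-k}(x)f_i^l+E_{i-1-l}(-x)\bar h_k^l=E_{l-k}(x)\bar f_i^l-E_{i-1-l}(-x)h_k^l.
\]
Integrate the middle expression over $x<0$ and the last one over $x>0$. Repeated integration by parts with
\eqref{ladder} gives, for $k\le l$ in the first line and $i>l$ in the second,
\begin{align*}
\int_{-\infty}^0E_{l-k}(x)f_i^l\,dx&=-f_i^{k-1}(0),&\int_0^\infty E_{l-k}(x)\bar f_i^l\,dx&=\bar f_i^{k-1}(0),\\
\int_{-\infty}^0E_{i-1-l}(-x)\bar h_k^l\,dx&=\bar h_k^i(0),&\int_0^\infty E_{i-1-l}(-x)h_k^l\,dx&=-h_k^i(0).
\end{align*}
For other indices the integrands vanish. By \eqref{split} again, $-f_i^{k-1}(0)=\delta_{ki}-\bar f_i^{k-1}(0)$ and
$h_k^i(0)=\delta_{ki}-\bar h_k^i(0)$.
\end{proof}

Also $\omega_n(k,i)=(\delta_{kn}-\bar h_k^n(0))(\bar f_i^n(0)-\delta_{i,n+1})$. So the matrix in \eqref{onedet} is
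$D+uA+B+vR$, where
\begin{equation}\label{ABR}
\begin{aligned}
D(k,i)&=u\,1(k<n)\delta_{ki}+1(k>n+1)\delta_{ki}-v\,\delta_{kn}\delta_{i,n+1},\\
A(k,i)&=-\int_{-\infty}^0\bar h_k^{n-1}\bar f_i^{n-1}\,dx+1(i\ge n)\bar h_k^i(0)-1(k<n)\bar f_i^{k-1}(0),\\
B(k,i)&=-\int_0^\infty\bar h_k^{n+1}\bar f_i^{n+1}\,dx-1(i>n+1)\bar h_k^i(0)+1(k\le n+1)\bar f_i^{k-1}(0),\\
R(k,i)&=\delta_{kn}\bar f_i^n(0)+\delta_{i,n+1}\bar h_k^n(0)-\bar h_k^n(0)\bar f_i^n(0).
\end{aligned}
\end{equation}
Let $j\mapsto j^*$ be the transposition of $n$ and $n+1$. Let $w_k$ be $u$, $-v$ or $1$ according as $k<n$, $k=n$
or $k>n$, and define
\[
\cK(k,j)=w_k^{-1}(uA+B+vR)(k,j^*)
\]
for $1\le k,j\le N$, and $\cK(k,j)=0$ for all other integers. We write $\langle\cdot\rangle$ for the average over
the torus $|u|=|v|=1$.

\begin{proposition}\label{propexp}
With $k_0=n+1$,
\begin{equation}\label{expansion}
\rho=\Big\langle\sum_{m\ge0}\frac1{m!}\sum_{k_1,\dots,k_m\in\mathbb Z}
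\det\big(\cK(k_a,k_b)\big)_{0\le a,b\le m}\Big\rangle.
\end{equation}
\end{proposition}

\begin{proof}
In \eqref{onedet}, exchange columns $n$ and $n+1$ and divide row $k$ by $w_k$. This turns $D$ into the matrix
$I^\circ$ obtained from the identity by setting the entry $(n+1,n+1)$ to zero. Hence \eqref{onedet} equals
$u^{n-1}v\det(I^\circ+\cK)$, and $\rho=\langle\det(I^\circ+\cK)\rangle$. The last determinant is the sum of those
principal minors of $\cK$ that contain the index $n+1$. This is \eqref{expansion}, since terms with a repeated index
vanish.
\end{proof}

\section{Asymptotics and proof of the main theorem}\label{sect4}

We now impose \eqref{scaling} and put $\ep=(t_1M)^{-1/3}$. To the indices $k,i,l$ we attach the scaled variables
\[
x=\ep(k-n),\qquad y=\ep(i-n),\qquad z=\ep(l-n).
\]
When these converge as $M\to\infty$, we denote the limits by the same letters. All estimates are for large $M$. They
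are uniform in the indices and for $\eta_1$ in a bounded set, the other parameters of the theorem being fixed.
The following lemma is proved in section \ref{sect6}.

\begin{lemma}\label{lemUV}
For $\tau\in\R$ put
\[
U(\tau)=\ep^{-1}e^{\tau/\ep}\bar f_i^l(\tau/\ep)\quad\text{if } l\le n+1,\qquad
V(\tau)=\ep^{-1}e^{-\tau/\ep}\bar h_k^l(\tau/\ep)\quad\text{if } l\ge n-1.
\]
There are constants $\delta\ge1$ and $C$ such that, for all $\tau$,
\[
|U(\tau)|\le Ce^{\delta(y-\tau)-|y|-|\tau|},\qquad|V(\tau)|\le Ce^{\delta(\tau-x)-|x|-|\tau|}.
\]
If $x,y,z$ converge, then $U(\tau)\to\phi_3(z-\tau,y)$ and $V(\tau)\to\phi_2(x,z-\tau)$.
\end{lemma}

\begin{lemma}\label{lemlimit}
The series \eqref{Psi} converges absolutely, uniformly for $\eta_1$ in a bounded set. On such a set $\ep^{-1}\rho$
is uniformly bounded and converges pointwise to $\Psi(\eta_1,\eta_2)$ as $M\to\infty$.
\end{lemma}

\begin{proof}
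We first claim that
\begin{equation}\label{bound}
|A(k,i)|+|B(k,i)|+|R(k,i)|\le C\ep\,e^{\delta(y-x)-|x|-|y|}.
\end{equation}
The integrals in \eqref{ABR} equal $\ep\int U(\tau)V(\tau)\,d\tau$ over the respective half-lines, so they obey
this bound by lemma \ref{lemUV}. The product $\bar h_k^n(0)\bar f_i^n(0)$ obeys it with an extra factor $\ep$. The
remaining terms with $\bar f$ are at most $C\ep e^{\delta y-|y|}$, and they occur only for $x\le\ep$, where
$e^{-\delta x-|x|}$ is bounded below. Those with $\bar h$ are at most $C\ep e^{-\delta x-|x|}$, and they occur only
for $y\ge0$, where $e^{\delta y-|y|}\ge1$. This proves \eqref{bound}. Since $|j^*-j|\le1$, a bound of the same form
holds for $\cK$.

Next let $x$ and $y$ converge. Suppose that either the limit $x$ is nonzero or $k=n+1$, and that either the limit
$y$ is nonzero or $i=n=(n+1)^*$. For large $M$ the indicators in \eqref{ABR} then agree with those in
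\eqref{phipsi}, and $\delta_{kn}=\delta_{i,n+1}=0$. By lemma \ref{lemUV}, $\ep^{-1}\bar h_k^i(0)\to\phi_2(x,y)$ and
$\ep^{-1}\bar f_i^{k-1}(0)\to\phi_3(x,y)$ whenever these terms are present. In the integrals $z\to0$, so
$U(\tau)V(\tau)\to\phi_2(x,-\tau)\phi_3(-\tau,y)$, with domination. The integral of this limit is $-\phi_1(x,y)$ over
$\tau<0$ and $\psi_1(x,y)$ over $\tau>0$. Thus $\ep^{-1}(A,B,R)(k,i)\to(\phi(x,y),\psi(x,y),0)$, and
\[
\ep^{-1}\cK(k,i^*)\to K_u(x,y):=\begin{cases}\phi(x,y)+u^{-1}\psi(x,y),&x<0,\\
u\,\phi(x,y)+\psi(x,y),&x\ge0.\end{cases}
\]
In particular $\phi$ and $\psi$ are bounded by $Ce^{\delta(y-x)-|x|-|y|}$.

Put $k_a=n+\lceil x_a/\ep\rceil$ for $1\le a\le m$. Then $\ep^{-1}$ times the inner sum in \eqref{expansion} is the
integral of $\det(\ep^{-1}\cK(k_a,k_b))$ over $(x_1,\dots,x_m)\in\R^m$. The factors $e^{\delta(y-x)}$ cancel in the
determinant, so Hadamard's inequality bounds the integrand by
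\begin{equation}\label{hadamard}
C^{m+1}(m+1)^{(m+1)/2}e^{-|x_1|-\dots-|x_m|}.
\end{equation}
After integration and division by $m!$ this is summable in $m$, for any $C$. Hence $\ep^{-1}\rho$ is bounded, and by
dominated convergence, with $x_0=0$,
\begin{equation}\label{minor}
\ep^{-1}\rho\to\Big\langle\sum_{m\ge0}\frac1{m!}\int_{\R^m}\det\big(K_u(x_a,x_b)\big)_{0\le a,b\le m}\,
dx_1\cdots dx_m\Big\rangle.
\end{equation}

It remains to take the average. Split each $x_a$-integral at $0$, and split each row into its $\phi$-part and its
$\psi$-part. Each of the resulting $2\cdot4^m$ integrands obeys \eqref{hadamard}, so the expanded series converges
absolutely and uniformly. Among the rows $1,\dots,m$, let there be $r$ rows of $\psi$ and $s$ rows of $\phi$ with
$x_a<0$, and $r'$ rows of $\phi$ and $t$ rows of $\psi$ with $x_a>0$. This happens in $m!/(r!\,s!\,r'!\,t!)$ ways.
After a simultaneous permutation of rows and columns, each gives $u^{r'-r}\int W^{(1)}_{r,s,r',t}$ if row $0$
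carries $\psi$, and $u^{r'-r+1}\int W^{(2)}_{r,s,r',t}$ if it carries $\phi$. The average keeps $r'=r$ in the first
case and $r'=r-1$ in the second. So the limit in \eqref{minor} is \eqref{Psi}.
\end{proof}

\begin{proof}[Proof of theorem \ref{main}]
Write $\xi_1=\xi_1(\eta_1)$, and let $P_M(\eta_1)$ be the probability in the theorem. By proposition
\ref{propdens}, $P_M'=\ep^{-1}\rho$. For $\eta_1^*<\bar\eta$ we therefore have
\[
0\le\PP[H(\mu_2,N)\le\xi_2]-P_M(\eta_1^*)-\int_{\eta_1^*}^{\bar\eta}\ep^{-1}\rho\,d\eta_1
\le\PP[H(\mu_1,n)>\xi_1(\bar\eta)].
\]
By \eqref{onepoint} and lemma \ref{lemlimit}, every limit point $P$ of $P_M(\eta_1^*)$ as $M\to\infty$ satisfies
\[
0\le F_2(\eta_2)-P-\int_{\eta_1^*}^{\bar\eta}\Psi(\eta_1,\eta_2)\,d\eta_1\le1-F_2(\bar\eta).
\]
Moreover $\Psi\ge0$, because $\rho\ge0$. Letting $\bar\eta\to\infty$ shows that the integral in \eqref{Ftt} is finite
and that $P=F_{\mathrm{tt}}(\eta_1^*,\eta_2;\alpha,\nu_1,\nu_2)$.
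\end{proof}

\section{Proof of the integration identity}\label{sect5}

\begin{proof}[Proof of lemma \ref{lemint}]
By \eqref{ladder}, the derivative of $h^l(f^{l-1})^\tr$ is $\omega_{l-1}-\omega_l$. Consequently
\[
L_{l-1}^-(a)-L_l^-(a)=h^l(a)f^{l-1}(a)^\tr,\qquad L_{l+1}^+(a)-L_l^+(a)=h^{l+1}(a)f^l(a)^\tr,
\]
the second for $l<N$. Each right side shares a factor with $\omega_l(a)=h^l(a)f^l(a)^\tr$, so \eqref{ext2} gives
\begin{equation}\label{absorb}
[\omega_l(a)][L_{l-1}^-(a)]=[\omega_l(a)][L_l^-(a)],\qquad[\omega_l(a)][L_{l+1}^+(a)]=[\omega_l(a)][L_l^+(a)].
\end{equation}
The first identity of the lemma is trivial for $l=1$. If it holds for $l-1$, then the $a$-derivative of its left
side for $l$ is
\[
[\omega_l(a)]\frac{[L_{l-1}^-(a)]^{l-1}}{(l-1)!}=[\omega_l(a)]\frac{[L_l^-(a)]^{l-1}}{(l-1)!}
=\frac d{da}\frac{[L_l^-(a)]^l}{l!},
\]
and both sides tend to $0$ as $a\to-\infty$. The second identity is trivial for $l=N$. If it holds for $l+1$, then
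the $a$-derivative of its left side for $l$ is
\[
-[\omega_l(a)]\frac{[L_{l+1}^+(a)]^{N-l}}{(N-l)!}=-[\omega_l(a)]\frac{[L_l^+(a)]^{N-l}}{(N-l)!}
=\frac d{da}\frac{[L_l^+(a)]^{N-l+1}}{(N-l+1)!},
\]
and both sides tend to $0$ as $a\to+\infty$.
\end{proof}

\begin{remark}
The same lemmas give the Fredholm form of the limit, although theorem \ref{main} does not need it. By
\eqref{absorb}, we may replace $L_{n-1}^-$ and $L_{n+1}^+$ in \eqref{three} by $L_n^-$ and $L_n^+$. The result is the
$a$-derivative of $\sum_{j=n}^N[L_n^-(a)]^j[L_n^+(a)]^{N-j}/(j!\,(N-j)!)$, as the derivative of this sum telescopes.
Integrating over $a<0$,
\[
\PP[H(\mu_1,n)\le\xi_1,H(\mu_2,N)\le\xi_2]=\frac1{2\pi\ii}\oint_{|u|=2}\frac{\det(uL_n^-+L_n^+)}{u^n(u-1)}\,du.
\]
Apply lemma \ref{lemL} with $l=n$ and divide the first $n$ rows by $u$. The matrix becomes the identity plus a
kernel to which the bounds and limits in the proof of lemma \ref{lemlimit} apply. Hence
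$F_{\mathrm{tt}}=\frac1{2\pi\ii}\oint_{|u|=2}\det(I+K_u)\,\frac{du}{u-1}$, the determinant being the Fredholm series
on $\R$. Up to transposition, conjugation and the names of the parameters, this is the formula of \cite{J19}.
\end{remark}

\section{Asymptotic analysis}\label{sect6}

Both halves of lemma \ref{lemUV} follow from one version of the edge asymptotics of Hermite polynomials. The
parameters in the next statement are independent of the earlier ones.

\begin{lemma}\label{lemhermite}
Let $\nu$ be fixed, let $\eta$ lie in a bounded set, and for $T\to\infty$ let
\[
\ep=T^{-1/3},\quad\mu=T-\nu T^{2/3},\quad n=T+\nu T^{2/3}+O(1),\quad\xi=2T+(\eta-\nu^2)T^{1/3},
\]
with $n$ an integer. Define $p_k$ and $q_l$ by \eqref{pq} with variance $\mu$. For integers $k\ge0$ and
$0\le l\le n+1$ put $y=\ep(k-n)$, $z=\ep(l-n)$ and
\[
J(\tau)=\ep^{-1}e^{\tau/\ep}\int_\xi^\infty p_k(s)q_l(s+\tau/\ep)\,ds.
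\]
For any fixed $d,d'\ge|\nu|+1$ and large $T$, we have $|J(\tau)|\le Ce^{dy-d'\tau}$ uniformly in $k$, $l$, $\eta$ and
$\tau\in\R$. If $y$ and $z$ converge, then $J(\tau)\to e^{\nu(z-\tau-y)}\KA(\eta-z+\tau,\eta-y)$.
\end{lemma}

\begin{proof}
With $s=\xi+\sigma/\ep$, put $P(\sigma)=\ep^{-1}e^{\mu/2-s}p_k(s)$ and $Q(\sigma)=\ep^{-1}e^{s-\mu/2}q_l(s)$. Then
$J(\tau)=\int_0^\infty P(\sigma)Q(\sigma+\tau)\,d\sigma$. Let $\Phi(\zeta)=\zeta^ne^{\mu(\zeta^2-1)/2-\xi(\zeta-1)}$.
Fourier inversion and Cauchy's formula give
\begin{align*}
Q(\sigma)&=\frac1{2\pi}\int_\R\Phi(\zeta)\,\zeta^{l-n}e^{-\sigma(\zeta-1)/\ep}\,dt,&\zeta&=1+\ep(d'+\ii t),\\
P(\sigma)&=\frac1{2\pi}\int_{-\pi/\ep}^{\pi/\ep}\Phi(\zeta)^{-1}\zeta^{n-k}e^{\sigma(\zeta-1)/\ep}\,dt,&
\zeta&=e^{\ep(-d+\ii t)}.
\end{align*}
Put $\lambda=\eta-\nu^2$. By Taylor's formula, uniformly for bounded $w$ and $\eta$,
\begin{equation}\label{taylor}
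\log\Phi(1+\ep w)=w^3/3-\nu w^2-\lambda w+o(1).
\end{equation}

In the first integral let $r=1+\ep d'$. Since $1+c\le e^c$ and $0\le l\le n+1$, we have
$|\zeta|^l\le r^{n+1}e^{(n+1)\ep^2t^2/(2r^2)}$. The integrand is therefore bounded in modulus by
\[
r\,\Phi(r)\,e^{-d'\sigma}\exp\Big(-\frac{\ep^2t^2}2\Big(\mu-\frac{n+1}{r^2}\Big)\Big)\le Ce^{-d'\sigma-t^2/2}
\]
for all real $\sigma$, because $\ep^2(\mu-(n+1)/r^2)\to2(d'-\nu)\ge2$.

In the second integral let $r=e^{-\ep d}$. Here $|\zeta^{n-k}|=e^{dy}$, and $|e^{\sigma(\zeta-1)/\ep}|\le1$ for
$\sigma\ge0$. Furthermore,
\[
\log\frac{|\Phi(\zeta)|}{\Phi(r)}=r(1-\cos\ep t)\big(\xi-\mu r(1+\cos\ep t)\big)
\ge\frac{2r}{\pi^2}\,t^2\ep^2(\xi-2\mu r)\ge\frac{t^2}3,
\]
because $\ep^2(\xi-2\mu r)\to2(d+\nu)\ge2$. So this integrand is bounded by $Ce^{dy-t^2/3}$.

Thus $|P(\sigma)Q(\sigma+\tau)|\le Ce^{dy-d'\tau-d'\sigma}$ for $\sigma\ge0$, which gives the bound on $J$. If $y$ and
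$z$ converge, then \eqref{taylor} and dominated convergence yield
\begin{align*}
Q(\sigma)&\to\frac1{2\pi\ii}\int_{d'+\ii\R}e^{w^3/3-\nu w^2-(\lambda-z+\sigma)w}\,dw
=e^{-\nu(\lambda-z+\sigma)-2\nu^3/3}\Ai(\eta-z+\sigma),\\
P(\sigma)&\to\frac1{2\pi\ii}\int_{-d+\ii\R}e^{-w^3/3+\nu w^2+(\lambda-y+\sigma)w}\,dw
=e^{\nu(\lambda-y+\sigma)+2\nu^3/3}\Ai(\eta-y+\sigma).
\end{align*}
The substitutions $w=\nu+w'$ and $w=\nu-w'$, respectively, reduce these to the standard integral for $\Ai$. One more
application of dominated convergence, in $\sigma$, gives the limit of $J$.
\end{proof}

\begin{proof}[Proof of lemma \ref{lemUV}]
Take $\delta=1+\max\big(|\nu_1|+1,\ \alpha(|\Delta\nu|+1)\big)$.

For $U$, apply lemma \ref{lemhermite} with $T=t_1M$, $(\nu,\eta)=(\nu_1,\eta_1)$ and the indices $i-1$ and $l$. Then
$U=J$, and the limit is $\phi_3(z-\tau,y)$. The best of the four bounds with $d,d'\in\{\delta-1,\delta+1\}$ is the
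stated bound on $U$.

For $V$, take $T=\Delta t\,M$, so that $T^{-1/3}=\alpha\ep$. By \eqref{scaling}, the triple
$(\Delta\mu,\Delta n,\Delta\xi)$ has the form required of $(\mu,n,\xi)$, with $(\nu,\eta)=(\Delta\nu,\Delta\eta)$. The
indices are $N-k$ and $N-l\le\Delta n+1$, and their scaled values are $-\alpha x$ and $-\alpha z$. Hence
\[
V(\tau)=\alpha J(-\alpha\tau)\to\alpha e^{\alpha\Delta\nu(x-z+\tau)}\KA\big(\Delta\eta+\alpha(z-\tau),\Delta\eta+\alpha x\big)
=\phi_2(x,z-\tau).
\]
The choices $\alpha d,\alpha d'\in\{\delta-1,\delta+1\}$ give the bound on $V$.
\end{proof}

\end{document}
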